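\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{iprop}{Proposition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bP{{\mathbb P}}
\newcommand\cC{{\mathcal C}}
\newcommand\cE{{\mathcal E}}
\newcommand\cQ{{\mathcal Q}}
\newcommand\cS{{\mathcal S}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand\ssm{\smallsetminus}
\newcommand\ov{\overline}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}

\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}
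\DeclareMathOperator{\HH}{H}

\begin{document}

\title[A short proof of the even orthogonal Giambelli formula]
{A short proof of the Giambelli formula for even orthogonal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Buch, Kresch, and Tamvakis used raising operators to write each
Schubert class on an even orthogonal Grassmannian in terms of special
classes. We give a short proof of their formula. A reflection splits
the class into two parts. The invariant part is determined by its image
in the ordinary Grassmannian, where the formula reduces to long
division of polynomials. The anti-invariant part is found by
intersecting with the mirror of the reflection. No Pieri rule, Pfaffian
identity, or equivariant cohomology is used, and the odd orthogonal
formula is proved on the way.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

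Let $V$ be a complex vector space with basis $e_1,\dots,e_N$ and
symmetric form $(e_i,e_j)=\delta_{i+j,N+1}$. For $1\leq m<N/2$, let
$\OG=\OG(m,N)$ be the variety of isotropic subspaces of $V$ of dimension
$m$. Buch, Kresch, and Tamvakis proved Giambelli formulas for the
Schubert classes on $\OG$, in \cite{BKT2} for odd $N$ and in \cite{BKT3}
for even $N$. The purpose of this paper is to give a short proof of the
main theorem of \cite{BKT3}, which is Theorem~\ref{mainthm} below. The
group $\HH^*(\OG,\Z)$ has no torsion, so we lose nothing by taking all
cohomology with rational coefficients.

Write $N=2n+1$ or $N=2n+2$, and put $K=N-2m$ and $k=\lfloor K/2\rfloor$,
so that $N-m=n+k+1$. Let $F_p=\langle e_1,\dots,e_p\rangle$. An {\em
index set} is an $m$-element subset $P\subset[1,N]$ with $p+p'\neq N+1$
for all $p,p'\in P$. The Schubert cells of $\OG$ are the sets
\[
X_P^\circ=\{\Sigma\in\OG \mid \dim(\Sigma\cap F_i)=\#(P\cap[1,i])
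\text{ for all } i\},
\]
one for each index set, and the classes of their closures $X_P$ form a
basis of $\HH^*(\OG)$.

A partition is {\em $k$-strict} if its parts larger than $k$ are
distinct; the number of these parts is denoted $\ell_k(\la)$. For a
$k$-strict partition $\la$ inside the $m\times(n+k)$ rectangle, set
\begin{gather}
\cC=\cC(\la)=\{(i,j)\mid 1\leq i\leq j\leq m,\ \ \la_i>k,\ \
\la_i+\la_j\geq K+j-i\}, \notag\\
\label{peq}
\rho_j=\#\{i\mid (i,j)\in\cC\},\qquad
p_j=p_j(\la)=N-m+j-\la_j-\rho_j .
\end{gather}
We use the indexing of the cells from \cite[\S 4]{BKT1}, which is as
follows. The map $\la\mapsto P(\la)=\{p_1<\dots<p_m\}$ is a bijection
onto the index sets that omit $n+1$, and $X_{P(\la)}$ has codimension
$|\la|$. For odd $N$ this accounts for all cells, and we write
$\sigma_\la=[X_{P(\la)}]$.

For even $N$, we have $n+2\in P(\la)$ exactly when $k$ is a part of
$\la$, and then $p_d=n+2$ for $d=\ell_k(\la)+1$. Such a partition is
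given a {\em type} $t\in\{1,2\}$. The index set of $(\la,t)$ is $P(\la)$
if $n+d+t$ is odd, and is $P(\la)$ with $n+2$ replaced by $n+1$ if
$n+d+t$ is even. Every other $\la$ has type $t=0$ and index set
$P(\la)$. The Schubert class of the typed partition $(\la,t)$ is denoted
$\tau_{\la,t}$. The {\em special classes} are those indexed by a single
row; we write $\tau_k=\tau_{(k),1}$, $\tau'_k=\tau_{(k),2}$, and
$\tau_p=\tau_{(p),0}$ for $p\neq k$. Finally, put
\[
\wh\tau_\la=\begin{cases}
\tau_{\la,1}+\tau_{\la,2} & \text{if $N$ is even and $k$ is a part of $\la$},\\
[X_{P(\la)}] & \text{otherwise}.
\end{cases}
\]

Let $\cS$ be the tautological subbundle, $\cQ=V/\cS$, and
$c_p=c_p(\cQ)$, with $c_p=0$ for $p<0$. For $\al\in\Z^m$ let
$c_\al=\prod_i c_{\al_i}$. For $i<j$, the raising operator $R_{ij}$ adds
$1$ to $\al_i$ and subtracts $1$ from $\al_j$, and a monomial $R$ in
these operators acts by $R\,c_\al=c_{R\al}$. The expression
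\begin{equation}
\label{Req}
R^\la=\prod_{1\leq i<j\leq m}(1-R_{ij})
\prod_{(i,j)\in\cC,\ i<j}(1+R_{ij})^{-1}
\end{equation}
is expanded as a power series in the $R_{ij}$ and applied term by term.
(The products in \cite{BKT3} also allow $j>m$. The extra terms have a
negative subscript and vanish.)

\begin{thm}[{\cite{BKT2}, \cite{BKT3}}]
\label{Chthm}
Let $N$ be even or odd. For each $k$-strict partition $\la$ inside the
$m\times(n+k)$ rectangle,
$\wh\tau_\la=2^{-\ell_k(\la)}R^\la c_\la$ in $\HH^*(\OG)$.
\end{thm}

Now let $N=2n+2$. The one-row case of Theorem~\ref{Chthm} says that
$c_p$ equals $\tau_p$, $\tau_k+\tau'_k$, or $2\tau_p$ according as $p<k$,
$p=k$, or $k<p\leq n+k$. Let $\iota$ be the reflection of $V$ that swaps
$e_{n+1}$ and $e_{n+2}$ and fixes the other $e_i$. It permutes the cells
by swapping $n+1$ and $n+2$ in their index sets. So its eigenspaces
$\HH^*(\OG)_1$ and $\HH^*(\OG)_{-1}$ have as bases the classes
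$\wh\tau_\la$ and the classes $\wt\tau_\la=\tau_{\la,1}-\tau_{\la,2}$,
respectively. Put $\ov{\OG}=\OG(m-1,N-1)$, which is a point if $m=1$.
Its Schubert classes $\sigma_\mu$ are indexed by the $k$-strict
partitions $\mu$ inside the $(m-1)\times(n+k)$ rectangle. We denote by
$\mu+k$ the partition $\mu$ with a part $k$ inserted.

\begin{iprop}[\cite{BKT3}]
\label{prop-1}
The linear isomorphism $\HH^*(\OG)_{-1}\to\HH^*(\ov{\OG})$ that sends
$\wt\tau_{\mu+k}$ to $\sigma_\mu$ commutes with multiplication by each
$c_p$.
\end{iprop}

Let $(\la,t)$ be a typed partition and $R$ a monomial in the $R_{ij}$.
If $t=0$, put $R\star c_\la=c_{R\la}$. If $t>0$, let $d=\ell_k(\la)+1$,
let $\wh\al$ denote the sequence $\al$ without its $d$th entry, and put
\[
R\star c_\la=\begin{cases}
\frac12\, c_{R\la} & \text{if $R$ contains some $R_{id}$ or $R_{dj}$},\\
\tau_k\, c_{\wh{R\la}} & \text{if it does not, and $t=1$},\\
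\tau'_k\, c_{\wh{R\la}} & \text{if it does not, and $t=2$}.
\end{cases}
\]

\begin{thm}[Classical Giambelli for $\OG$, \cite{BKT3}]
\label{mainthm}
For each typed $k$-strict partition $(\la,t)$ inside the $m\times(n+k)$
rectangle,
\[
\tau_{\la,t}=2^{-\ell_k(\la)}R^\la\star c_\la
\]
in the cohomology ring of $\OG(n+1-k,2n+2)$.
\end{thm}

The plan of deducing Theorem~\ref{mainthm} from the two preceding
statements is that of \cite{BKT3}, and the deduction takes a few lines.
The work lies in the two statements. In \cite{BKT3} both rest on the
Pieri rules of \cite{BKT1}, and Theorem~\ref{Chthm} also requires the
substitution algorithm of \cite{BKT2}. We prove Theorem~\ref{Chthm} by
pushing forward to the ordinary Grassmannian, which is injective on
invariant classes. There $\wh\tau_\la$ becomes the Gysin image of a
product of linear forms in the Chern roots of $\cS^*$. Dividing this
product by the class of $\OG$ gives the Giambelli polynomial as the
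quotient, and the remainder is zero in cohomology. We prove
Proposition~\ref{prop-1} by integrating along the fibers of a quadric
bundle over $\ov{\OG}$. A geometric proof of this proposition was asked
for in the introduction of \cite{BKT3}.

Two other approaches are known, both aimed at more general formulas,
which we do not treat. Tamvakis \cite{T1}, following Ikeda and Matsumura
\cite{IM}, works in equivariant cohomology. He starts from Kazarian's
Pfaffian formula \cite{Ka} and descends the weak order by divided
differences, with seven cases to check. The closest approach to ours is
that of Anderson and Fulton \cite{AF}, who build on \cite{KL, Ka}. They
impose the Schubert conditions one at a time on a tower of projective
bundles, and turn products of Chern classes into raising operator
expressions. This is carried out within the isotropic geometry, and is
supported by appendices on Pfaffian identities and on classes in quadric
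bundles; for objections to parts of that paper, see
\cite[App.\ A]{T2}. We share with \cite{AF} the use of the resolution of
Kempf and Laksov \cite{KL}, but we need it only in type A, together with
one section of one vector bundle. Our Proposition~\ref{pushprop} is a
variant of Darondeau's Gysin formulas for isotropic Schubert bundles
\cite{D}, and Lemma~\ref{pairs}(b) has a counterpart in his paper. The
division argument and the proof of Proposition~\ref{prop-1} appear to be
new.

Besides the indexing of the cells and standard intersection theory, we
quote three classical results, each stated where it is used: Borel's
theorem on the cohomology of flag varieties, the Gysin formula for a flag
bundle, and the existence of localized top Chern classes.
Section~\ref{prelim} contains two lemmas, Section~\ref{chproof} proves
Theorem~\ref{Chthm}, and Section~\ref{classgiam} proves
Proposition~\ref{prop-1} and Theorem~\ref{mainthm}.

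\section{Index sets and invariant classes}
\label{prelim}

In this section and the next, $N$ has either parity. When $N$ is odd we
let $\iota$ be the identity, so that $\HH^*(\OG)_1=\HH^*(\OG)$.

\begin{lemma}
\label{pairs}
Let $\la$ and $\nu$ be $k$-strict partitions inside the $m\times(n+k)$
rectangle.

\smallskip\noindent
{\em (a)} Let $i\leq j$. Then $(i,j)\in\cC(\la)$ if and only if
$i\leq\rho_j$. In that case $p_i+p_j\leq N$, and otherwise
$p_i+p_j\geq N+2$.

\smallskip\noindent
{\em (b)} If $\nu\neq\la$ and $p_j(\nu)\leq p_j(\la)$ for all $j$, then
$|\nu|>|\la|$.
\end{lemma}

\begin{proof}
(a) If $(i,j)\in\cC$ and $i>1$, then $\la_{i-1}>\la_i$, so
$(i-1,j)\in\cC$. This proves the first assertion. If $\la_i>k$, then
$\rho_i=i$ and
\[
N-p_i-p_j=(\la_i+\la_j-K-j+i)+(\rho_j-i).
\]
Both summands are nonnegative when $(i,j)\in\cC$, and both are negative
otherwise. If $\la_i\leq k$, then $(i,j)\notin\cC$ and $\rho_i<i$, so
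$p_j\geq p_i\geq n+2$.

(b) For integers $q_1<\dots<q_m$, put
$f(q)=\sum_j q_j+\#\{i\leq j\mid q_i+q_j\leq N+1\}$. By (a) and
\eqref{peq}, $f(P(\la))+|\la|$ does not depend on $\la$. Move from
$P(\nu)$ to $P(\la)$ by repeatedly adding $1$ to the last entry $u$ that
is still too small. The sequence stays strictly increasing. A step
removes a pair from the count only if the pair consists of $u$ and
another entry $N+1-u$, or if it is the diagonal pair and $u=n+1$. In the
second case $N+1-u$ is $u$ or $u+1$, so it is not another entry. Thus at
most one pair is lost, and $f$ never decreases. At the first step no
pair is lost, because $P(\nu)$ is an index set that omits $n+1$. Hence
$f(P(\nu))<f(P(\la))$.
\end{proof}

Let $\eps:\OG\to\Gr$ be the inclusion into the Grassmannian of all
$m$-dimensional subspaces of $V$. We write $\cS$, $\cQ$, and $c_p$ on
$\Gr$ as well.

\begin{lemma}
\label{inj}
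The map $\eps_*:\HH^*(\OG)_1\to\HH^*(\Gr)$ is injective.
\end{lemma}

\begin{proof}
By Borel's theorem \cite{B}, the rational cohomology of a flag variety
is generated by the characteristic classes of the Levi subgroup, which
here is $\GL_m\times\SO_K$. So $\HH^*(\OG)$ is generated by the Chern
classes of $\cS$ and $\cS^\perp/\cS$ and, if $K$ is even, the Euler class
$\chi$ of $\cS^\perp/\cS$, which satisfies
$\chi^2=\pm c_K(\cS^\perp/\cS)$. Since $V/\cS^\perp\cong\cS^*$, all of
these Chern classes lie in the ring $A=\eps^*\HH^*(\Gr)$. Thus
$\HH^*(\OG)$ is $A$ for odd $N$ and $A+A\chi$ for even $N$. The
involution $\iota$ fixes $A$. For even $N$ it has determinant $-1$, so it
reverses the trivialization of $\det(\cS^\perp/\cS)\cong\det V$ and sends
$\chi$ to $-\chi$. Therefore $\HH^*(\OG)_1=A$.

The Poincar\'e pairing is $\iota$-invariant, hence nondegenerate on $A$.
If $\al\in A$ and $\eps_*\al=0$, then $\al$ is orthogonal to $A$ by the
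projection formula, so $\al=0$.
\end{proof}

\section{Proof of Theorem \ref{Chthm}}
\label{chproof}

\subsection{}
Let $\Fl$ be the variety of all flags
$\Sigma_1\subset\dots\subset\Sigma_m\subset V$ with $\dim\Sigma_j=j$,
isotropic or not, and let $\pi:\Fl\to\Gr$ be the projection. Let $\cS_j$
be the tautological bundles and $x_j=c_1((\cS_j/\cS_{j-1})^*)$. Then
$c_p$ pulls back to the complete symmetric polynomial
$h_p(x_1,\dots,x_m)$.

Suppose that $q_1\leq\dots\leq q_r\leq N$ and $q_j\geq j$. The flags with
$\Sigma_j\subset F_{q_j}$ for $j\leq r$ form a tower of projective
bundles. This locus is cut out by the successive vanishing of the maps
$\cS_j/\cS_{j-1}\to V/F_{q_j}$, so its class is $\prod_j x_j^{N-q_j}$. On
the locus $\Sigma_r\subset F_q$ we have
$h_s(x_1,\dots,x_r)=c_s(F_q/\cS_r)$. Hence, for $r\leq q\leq N$,
\begin{equation}
\label{vanish}
(x_1\cdots x_r)^{N-q}\,h_s(x_1,\dots,x_r)=0 \ \text{ in } \HH^*(\Fl)
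\ \text{ whenever } s>q-r.
\end{equation}

The Gysin map $\pi_*$ antisymmetrizes a polynomial in the $x_j$ and
divides it by $\prod_{i<j}(x_i-x_j)$; see \cite[\S 4.1]{FP}. Let
$\delta=(m-1,\dots,1,0)$. The Jacobi--Trudi identity \cite[I.3]{M} gives
\begin{equation}
\label{gysin}
\pi_*(x^{\al+\delta})=\det(c_{\al_i+j-i})_{1\leq i,j\leq m}
=\prod_{i<j}(1-R_{ij})\,c_\al
\end{equation}
for all $\al\in\Z^m$ with $\al+\delta\geq0$. If $\al+\delta$ has a
negative entry, then the determinant has a zero row, so the last two
expressions vanish.

\subsection{}
Fix $\la$, and write $P=P(\la)$ and
\[
a_j=N-p_j=\la_j+m-j+\rho_j .
\]

\begin{prop}
\label{pushprop}
We have
$\displaystyle\eps_*\wh\tau_\la=
\pi_*\Bigl(x^a\prod_{i\leq j,\ (i,j)\notin\cC}(x_i+x_j)\Bigr)$.
\end{prop}

\begin{proof}
Let $Z\subset\Fl$ be the smooth variety of flags with
$\Sigma_j\subset F_{p_j}$ for all $j$; its class is $x^a$. On $Z$, let
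$\cE\subset\Sym^2\cS_m^*$ be the bundle of symmetric forms that vanish on
$\cS_i\times\cS_j$ whenever $p_i+p_j\leq N$. By Lemma~\ref{pairs}(a), its
Chern roots are the $x_i+x_j$ with $i\leq j$ and $(i,j)\notin\cC$. Since
$F_p\perp F_q$ for $p+q\leq N$, the form on $V$ gives a section $\omega$
of $\cE$. The projection $\pi$ maps the zero locus of $\omega$ into
\[
Y=\{\Sigma\in\OG\mid\dim(\Sigma\cap F_{p_j})\geq j\text{ for all }j\}.
\]
By \eqref{peq},
\[
\dim Z-\rank\cE=\sum_j(p_j-j)-\binom{m+1}{2}+\#\cC
=\dim\OG-|\la|=\dim X_P .
\]

By \cite[\S 14.1]{F}, the class $c_{\mathrm{top}}(\cE)\cap[Z]$ comes from
a canonical cycle class on the zero locus of $\omega$. On any open set
where $\omega$ is transverse to the zero section, this localized class is
the fundamental class of the zero locus. Let $\zeta$ be its image in the
Chow group of $Y$ in dimension $\dim X_P$. The right side of the
proposition is the image of $\zeta$ in $\HH^*(\Gr)$, so it remains to
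identify $\zeta$.

The set $Y$ is the union of the cells $X_Q^\circ$ with
$Q=\{q_1<\dots<q_m\}$ and $q_j\leq p_j$ for all $j$. As $n+1\notin P$,
these inequalities persist if an entry $n+1$ of $Q$ is replaced by $n+2$.
By Lemma~\ref{pairs}(b), every cell of $Y$ other than $X_P^\circ$ and
$\iota X_P^\circ$ therefore has dimension less than $\dim X_P$. So
$\zeta$ is a combination of $[X_P]$ and $[\iota X_P]$. It is
$\iota$-invariant, because $\iota$ preserves the form and each $F_{p_j}$.
It now suffices to show that $[X_P]$ occurs with coefficient $1$.

Consider the Schubert cell of $\Gr$ whose points have a basis
\[
v_j=e_{p_j}+\sum_{q<p_j,\ q\notin P}z_{j,q}\,e_q\qquad(1\leq j\leq m).
\]
It is open in $\pi(Z)$, it meets $\OG$ in $X_P^\circ$, and $Z\to\pi(Z)$
is an isomorphism over it, with
$\Sigma_j=\langle v_1,\dots,v_j\rangle$. The components of $\omega$ are
the functions $(v_i,v_j)$ for $i\leq j$ with $p_i+p_j\geq N+2$. They
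vanish at $z=0$ and have linear parts
\[
z_{i,N+1-p_j}+z_{j,N+1-p_i}.
\]
These are nonzero, and different pairs $(i,j)$ involve disjoint sets of
coordinates. So $\omega$ is transverse near the point $z=0$ of
$X_P^\circ$, and the coefficient is $1$.
\end{proof}

\subsection{}
We now regard the $x_j$ as indeterminates, and put
\[
g_j=\prod_{i=1}^{\rho_j}(x_i+x_j),\qquad
g=g_1\cdots g_m=\prod_{(i,j)\in\cC}(x_i+x_j).
\]
Expand each $1/g_j$ in decreasing powers of $x_j$. Since $\cC$ has
$\ell_k(\la)$ diagonal pairs,
\[
x^a/g=2^{-\ell_k(\la)}\,x^{\la+\delta}
\prod_{(i,j)\in\cC,\ i<j}(1+x_i/x_j)^{-1}.
\]
Let $\Phi$ be the polynomial obtained from this series by deleting all
monomials with a negative exponent. Multiplication by $x_i/x_j$ acts on
exponents as $R_{ij}$. So \eqref{gysin} and the sentence after it give
\begin{equation}
\label{Phi}
\pi_*\Phi=2^{-\ell_k(\la)}R^\la c_\la \ \text{ in } \HH^*(\Gr).
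\end{equation}
The next lemma says that the division of $x^a$ by $g$ is exact in
cohomology.

\begin{lemma}
\label{divide}
We have $x^a=g\,\Phi$ in $\HH^*(\Fl)$.
\end{lemma}

\begin{proof}
Put $f_m=x^a$. For $j=m,\dots,1$, let $f_{j-1}$ be the quotient in the
long division of $f_j$ by $g_j$, as polynomials in $x_j$. In other words,
$f_{j-1}$ is $f_j/g_j$ with the negative powers of $x_j$ deleted. Since
$g_1,\dots,g_{j-1}$ do not involve $x_j$, all deletions may be postponed
to the end, and so $f_0=\Phi$. Each division is linear over the
polynomials in the other variables, so $f_j$ is a multiple of
$x_1^{a_1}\cdots x_j^{a_j}$.

It is enough to show that each remainder $f_j-g_jf_{j-1}$ vanishes in
$\HH^*(\Fl)$. This is clear if $\rho_j=0$. Otherwise let $\rho=\rho_j$
and $r=\min(\rho,j-1)$, and set $p_0=0$. Up to a factor $\frac12$ when
$\rho=j$, we have
\[
x_j^b/g_j=\sum_{s\geq0}(-1)^s\,h_s(x_1,\dots,x_r)\,x_j^{b-\rho-s}.
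\]
The remainder of $x_j^b$ is $g_j$ times the part of this sum with
$s>b-\rho$, so it lies in the ideal generated by the corresponding
$h_s(x_1,\dots,x_r)$. Only exponents $b\geq a_j$ occur in $f_j$, and
$a_j=N-p_j\geq p_\rho$ by Lemma~\ref{pairs}(a). Thus
\[
s>b-\rho\geq p_\rho-\rho\geq p_r-r .
\]
Moreover, the coefficient of $x_j^b$ in $f_j$ is a multiple of
$(x_1\cdots x_r)^{N-p_r}$, because $r<j$ and
$a_1\geq\dots\geq a_r=N-p_r$. The remainder of $f_j$ therefore vanishes by
\eqref{vanish}.
\end{proof}

\begin{example}
Let $m=2$ and $\la_1>k\geq\la_2$, with $\la_1+\la_2>K$. Then
$a=(\la_1+2,\la_2+1)$, $g=2x_1(x_1+x_2)$, and
\[
\Phi=\tfrac12\,x_1^{\la_1+1}
\bigl(x_2^{\la_2}-x_1x_2^{\la_2-1}+\dots+(-x_1)^{\la_2}\bigr).
\]
The difference $x^a-g\Phi$ is $\pm x_1^{\la_1+\la_2+3}$. It vanishes in
$\HH^*(\Fl)$ because the exponent is at least $K+4=N$.
\end{example}

The variety $\OG$ is the zero scheme of a regular section of
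$\Sym^2\cS^*$, so its class in $\Gr$ pulls back to
$\prod_{i\leq j}(x_i+x_j)$. Proposition~\ref{pushprop},
Lemma~\ref{divide}, and the projection formula give
\[
\eps_*\wh\tau_\la=\pi_*\Bigl(\Phi\prod_{i\leq j}(x_i+x_j)\Bigr)
=[\OG]\cdot\pi_*\Phi=\eps_*(\eps^*\pi_*\Phi).
\]
Both $\wh\tau_\la$ and $\eps^*\pi_*\Phi$ are $\iota$-invariant, so they
are equal by Lemma~\ref{inj}. In view of \eqref{Phi}, this proves
Theorem~\ref{Chthm}. \qed

\section{The classical Giambelli formula}
\label{classgiam}

From now on $N=2n+2$. Let $\ov V$ be the hyperplane fixed by $\iota$. We
realize $\ov{\OG}$ inside $\ov V$, using the isotropic flag with
$\ov F_i=F_i$ for $i\leq n$ and $\ov F_i=F_{i+1}\cap\ov V$ for $i>n$.
Let $\ov X_\mu^\circ$ be the Schubert cell of $\ov{\OG}$ indexed by $\mu$.
The objects $\cC(\mu)$, $P(\mu)$, and $R^\mu$ are formed for $\ov{\OG}$,
that is, with $K=2k+1$. Orthogonal complements are taken in $V$.

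\begin{lemma}
\label{delete}
Let $\la=\mu+k$ and $d=\ell_k(\la)+1$. Then $\cC(\mu)$ is obtained from
$\cC(\la)$ by discarding the pairs $(i,d)$ and replacing each index $j>d$
by $j-1$. The set $P(\mu)$ is obtained from $P(\la)$ by discarding
$p_d=n+2$ and lowering the later entries by $1$.
\end{lemma}

\begin{proof}
Both $\cC(\la)$ and $\cC(\mu)$ contain all pairs with $i\leq j<d$, and no
pair with $i\geq d$. For $i<d<j$, the inequality
$\la_i+\la_j\geq 2k+j-i$ is the same as
$\mu_i+\mu_{j-1}\geq(2k+1)+(j-1)-i$. The second assertion now follows
from \eqref{peq}, as $N-m$ has the same value for both spaces.
\end{proof}

\subsection{}
Consider the variety
\[
W=\{(\ov\Sigma,\Sigma)\in\ov{\OG}\times\OG\mid\ov\Sigma\subset\Sigma\},
\]
with its projections $\phi:W\to\ov{\OG}$ and $\psi:W\to\OG$. The fiber of
$\phi$ is the smooth quadric of isotropic lines in
$\ov\Sigma^\perp/\ov\Sigma$. The condition $\Sigma\subset\ov V$ defines a
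smooth divisor $D\subset W$, which is a hyperplane section in each fiber.
Its class is $c_1((\cS/\ov\cS)^*)$, where $\ov\cS$ is the tautological
bundle of $\ov{\OG}$. The map $\psi$ identifies $W\ssm D$ with the open
set $\{\Sigma\not\subset\ov V\}$, on which $\ov\Sigma=\Sigma\cap\ov V$.
The involution $\iota$ acts on $W$ and fixes $D$ pointwise. So for every
$\theta\in\HH^*(\OG)_{-1}$ we have
\begin{equation}
\label{kill}
(\psi^*\theta)|_D=0 .
\end{equation}

Recall that the maximal isotropic subspaces of $V$ form two families,
which $\iota$ interchanges. Two of them lie in the same family exactly
when their intersection has even codimension in each. For a maximal
isotropic $E$ containing an $(m-1)$-dimensional subspace $\ov\Sigma$, let
\[
\Lambda(\ov\Sigma,E)=\{\Sigma\in\OG\mid\ov\Sigma\subset\Sigma\subset E\}
\cong\bP^k .
\]
The connected group $\SO(V)$ is transitive on the pairs $(\ov\Sigma,E)$
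with $E$ in a given family. The homology class of $\Lambda(\ov\Sigma,E)$
thus depends only on the family of $E$. Label the two classes
$\gamma_1,\gamma_2$ so that $\gamma_t$ belongs to the family of $F_{n+1}$
exactly when $n+m+t$ is even. They are exchanged by $\iota$. They are
distinct, being the classes of the Schubert varieties with index sets
$\{1,\dots,m-1,n+1\}$ and $\{1,\dots,m-1,n+2\}$. Hence we may choose
$\theta\in\HH^{2k}(\OG)_{-1}$ with
\[
\int_{\gamma_1}\theta=\tfrac12,\qquad\int_{\gamma_2}\theta=-\tfrac12 .
\]

\begin{lemma}
\label{fibers}
Let $X^\circ$ be the Schubert cell of $(\mu+k,t)$, where $t\in\{1,2\}$.
Then $\psi^{-1}X^\circ$ is disjoint from $D$, and $\phi$ maps it onto
$\ov X_\mu^\circ$. Each fiber is the complement of a hyperplane in a
space $\Lambda(\ov\Sigma,E)$ of class $\gamma_t$.
\end{lemma}

\begin{proof}
Let $d=\ell_k(\mu)+1$, let $u\in\{n+1,n+2\}$ be the $d$th entry of the
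index set of $X^\circ$, and put $M=F_n+\langle e_u\rangle$. The isotropic
vectors of $F_{n+2}$ are those of $F_{n+1}\cup\iota F_{n+1}$, and
$M\cap\ov V=F_n$. Each $\Sigma\in X^\circ$ therefore contains a vector
$v\in M\ssm F_n$, and $v\notin\ov V$. This proves the first assertion.

Consider any $(\ov\Sigma,\Sigma)\in W$ with
$\Sigma=\ov\Sigma+\langle v\rangle$ and $v\in M\ssm F_n$. The space
$\Sigma\cap F_i$ is $\ov\Sigma\cap F_i$ for $i<u$, and is
$(\ov\Sigma\cap F_i)\oplus\langle v\rangle$ for $i\geq u$. Also
$\ov\Sigma\cap F_{n+2}\subset F_n$. So the index set of $\ov\Sigma$ is
obtained from that of $\Sigma$ by discarding $u$ and lowering the later
entries by $1$. By Lemma~\ref{delete}, $\Sigma\in X^\circ$ if and only if
$\ov\Sigma\in\ov X_\mu^\circ$. The fiber over
$\ov\Sigma\in\ov X_\mu^\circ$ thus consists of the spaces
$\ov\Sigma+\langle v\rangle$ with $v\in(M\cap\ov\Sigma^\perp)\ssm F_n$.

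Now $\ov\Sigma\cap M=\ov\Sigma\cap F_{n+2}$ has dimension $d-1$. It
follows that $M\cap\ov\Sigma^\perp=(M+\ov\Sigma)^\perp$ has codimension
$m-d$ in $M$, and that $F_n\cap\ov\Sigma^\perp=(F_{n+2}+\ov\Sigma)^\perp$
is a hyperplane in it. So $E=\ov\Sigma+(M\cap\ov\Sigma^\perp)$ is maximal
isotropic, and the fiber is the complement of a hyperplane in
$\Lambda(\ov\Sigma,E)$. Since $E\cap M=M\cap\ov\Sigma^\perp$, the spaces
$E$ and $M$ lie in the same family exactly when $m-d$ is even. By the
definition of type, $M$ and $F_{n+1}$ lie in the same family exactly when
$n+d+t$ is even. Hence $E$ is in the family of $F_{n+1}$ exactly when
$n+m+t$ is even.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-1}]
Define $T:\HH^*(\OG)\to\HH^*(\ov{\OG})$ by
$T(\al)=\phi_*\psi^*(\theta\al)$. On $W$ we have
$\psi^*c(\cQ)=\phi^*c(\ov V/\ov\cS)\,(1-[D])^{-1}$, and
$[D]\cdot\psi^*\theta=0$ by \eqref{kill}. By the projection formula, $T$
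commutes with multiplication by each $c_p$.

Let $X^\circ$ be as in Lemma~\ref{fibers}, and let $\wt X$ be the closure
of $\psi^{-1}X^\circ$. The class $\psi^*\tau_{\mu+k,t}-[\wt X]$ vanishes
on $W\ssm D$, so it is pushed forward from $D$, and \eqref{kill} shows
that its product with $\psi^*\theta$ is zero. By Lemma~\ref{fibers},
$\wt X$ maps onto the closure of $\ov X_\mu^\circ$, and over this cell it
is a $\bP^k$-bundle with fibers of class $\gamma_t$. Therefore
\[
T(\tau_{\mu+k,t})=\phi_*\bigl(\psi^*\theta\cdot[\wt X]\bigr)
=\Bigl(\int_{\gamma_t}\theta\Bigr)\sigma_\mu .
\]
It follows that $T(\wt\tau_{\mu+k})=\sigma_\mu$, so the restriction of
$T$ to $\HH^*(\OG)_{-1}$ is the isomorphism in the statement.
\end{proof}

\subsection{}
We can now prove Theorem~\ref{mainthm}. For $t=0$ it is
Theorem~\ref{Chthm}. Let $t>0$, write $\la=\mu+k$, and put
$\ell=\ell_k(\la)=\ell_k(\mu)$ and $d=\ell+1$. Theorem~\ref{Chthm} for
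$\ov{\OG}$ gives $\sigma_\mu=2^{-\ell}R^\mu c_\mu$. Under the isomorphism
of Proposition~\ref{prop-1}, the class $1$ corresponds to
$\tau_k-\tau'_k$, so
\begin{equation}
\label{diff}
\wt\tau_\la=2^{-\ell}(\tau_k-\tau'_k)\,R^\mu c_\mu .
\end{equation}

Let $\pm$ mean $+$ for $t=1$ and $-$ for $t=2$. If a monomial $R$
contains no $R_{id}$ or $R_{dj}$, then $(R\la)_d=k$. Since
$c_k=\tau_k+\tau'_k$, we get
\[
R\star c_\la=\tfrac12\,c_{R\la}\pm\tfrac12(\tau_k-\tau'_k)\,c_{\wh{R\la}} .
\]
For every other $R$ only the first term is present. By
Lemma~\ref{delete}, setting all $R_{id}$ and $R_{dj}$ equal to zero in
$R^\la$ and renumbering the indices yields $R^\mu$. Summing over $R$, and
using Theorem~\ref{Chthm} and \eqref{diff}, we obtain
\[
2^{-\ell}R^\la\star c_\la
=\tfrac12\,2^{-\ell}R^\la c_\la
\pm\tfrac12\,2^{-\ell}(\tau_k-\tau'_k)\,R^\mu c_\mu
=\tfrac12(\wh\tau_\la\pm\wt\tau_\la)=\tau_{\la,t}.
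\]
This completes the proof. \qed

\begin{remark}
As noted in \cite{BKT3}, the formula has integer coefficients when it is
written in the special classes. To see this, fix a monomial $R$. The
denominator of its term has one factor $2$ for each $j\leq\ell_k(\la)$,
and one for $j=d$ if $t>0$ and $R$ involves the index $d$. For such $j$,
all pairs $(i,j)$ with $i<j$ lie in $\cC$, and the nonconstant
coefficients of $(1-R_{ij})/(1+R_{ij})$ are even. So if $R$ contains some
$R_{ij}$ with $i<j$, its coefficient supplies a factor $2$ for this $j$.
Otherwise $(R\la)_j>k$, and $c_{(R\la)_j}$ is twice a special class or
zero. (The top Chern class $c_{n+k+1}$ vanishes, since a non-isotropic
vector gives a nowhere zero section of $\cQ$.)
\end{remark}

\end{document}
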